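# A short proof of the borderline weighted estimates for commutators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pérez and Rivera-Ríos proved an endpoint estimate and an $L^p$ estimate, with arbitrary weights and explicit constants, for symbol-multilinear commutators of Calderón–Zygmund operators. We deduce both from unweighted estimates. The method is to cut the function along the level sets of the maximal function of the weight, and to add the pieces with Hölder's inequality. It uses no sparse domination and quotes no weighted theorem. It gives the endpoint constant $1/\varepsilon$, which we show is optimal.

## 1. Results

Let $T$ be a Calderón–Zygmund operator. That is, $T$ is bounded on $L^2(\mathbb R^n)$, and $Tf(x)=\int K(x,y)f(y)\,dy$ for compactly supported $f\in L^2$ and a.e. $x\notin\operatorname{supp}f$. The kernel satisfies $|K(x,y)|\le C|x-y|^{-n}$ and, for some $\gamma>0$,
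$$|K(x,y)-K(z,y)|+|K(y,x)-K(y,z)|\le C\frac{|x-z|^\gamma}{|x-y|^{n+\gamma}}\qquad\text{if }|x-z|\le\tfrac12|x-y|.$$

Write $\langle f\rangle_Q$ for the average of $f$ over a cube $Q$. The norm of $b$ in $\mathrm{Osc}_{\exp L^s}$ is the infimum of the $\mu>0$ such that $\langle\exp(|b-\langle b\rangle_Q|^s/\mu^s)\rangle_Q\le2$ for all $Q$. For $s=1$ this space is BMO. Fix $s_1,\dots,s_k\ge1$ and $b_j\in\mathrm{Osc}_{\exp L^{s_j}}$, and put
$$\rho=\sum_{j=1}^k\frac1{s_j},\qquad \|\vec b\|=\prod_{j=1}^k\|b_j\|_{\mathrm{Osc}_{\exp L^{s_j}}},\qquad T_{\vec b}=[b_1,[b_2,\dots[b_k,T]\dots]].$$
The kernel of $T_{\vec b}$ is $K(x,y)\prod_j(b_j(x)-b_j(y))$. For $r\ge0$ let $\Phi_r(t)=t(1+\log^+t)^r$, and let
$$\mathcal M_rf(x)=M_{L(\log L)^r}f(x)=\sup_{Q\ni x}\ \inf\{t>0:\langle\Phi_r(|f|/t)\rangle_Q\le1\}.$$

Throughout, $w\ge0$ is any locally integrable function, and $f$ is bounded with compact support. Constants $C$ depend only on $n$, $k$ and $T$, except in Section 5.

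**Theorem A.** For $0<\varepsilon<1$ and $\lambda>0$,
$$w(\{|T_{\vec b}f|>\lambda\})\le\frac C\varepsilon\int\Phi_\rho\Big(\frac{\|\vec b\|\,|f|}\lambda\Big)\,\mathcal M_{\rho+\varepsilon}w\,dx.$$

**Theorem B.** For $1<p<\infty$ and $0<\delta<1$,
$$\|T_{\vec b}f\|_{L^p(w)}\le C\,(pp')^{1+\rho}\Big(\frac{p-1}\delta\Big)^{1/p'}\|\vec b\|\,\|f\|_{L^p(\mathcal M_{(1+\rho)p-1+\delta}w)}.$$

These contain the two main theorems of Pérez and Rivera-Ríos [PR], where $\rho$ is written $1/s$. Their Theorem 2 has $\varepsilon^{-k-1}$ in place of $\varepsilon^{-1}$. Their Theorem 1 has $(p')^{k+1}$ in place of $(p')^{1+\rho}$, and $\rho\le k$.

### Previous proofs

The unweighted endpoint estimate is due to Pérez [P1] and, for these symbols, to Pérez and Trujillo-González [PT]. Estimates with arbitrary weights but without explicit constants go back to [P2] and [PP].

The proof in [PR] obtains the $L^p$ bound from the Rubio de Francia algorithm, quantitative sharp-function inequalities and a two-weight Orlicz maximal inequality. It then obtains the endpoint from a weighted Calderón–Zygmund decomposition and the weighted endpoint theorem of Hytönen and Pérez [HP]. Each half has an induction on $k$.

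The simplest later proof that I know is that of Lerner, Ombrosi and Rivera-Ríos [LOR], for one BMO symbol. Ibáñez-Firnkorn and Rivera-Ríos [IR] extended it to iterated commutators. It has three stages:

1. A recursive stopping time, based on the grand maximal truncation of $T$, dominates the commutator by sparse operators on $3^n$ lattices.
2. The sparse families are divided by the size of $f$ and then into layers, and an absorption argument is applied, following Domingo-Salazar, Lacey and Rey [DLR].
3. The different types of sparse operator are estimated, using this and a weighted bound for Orlicz maximal functions.

Those two papers already obtain the constant $1/\varepsilon$ for their commutators. They also treat Dini kernels and finer Orlicz scales, which are not considered here.

### What is new

The main contribution is the proof. It replaces the three stages above by a Whitney decomposition of the level sets of $\mathcal M_rw$ and one application of Hölder's inequality. There is no recursion and no induction on $k$. A single inequality, Proposition 4, gives both theorems for all $k$ and all $s_j$.

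The idea is as follows. Let $v=\mathcal M_rw$, and consider the points where $w\approx2^l$.

- The part of $f$ where $v>2^l$ is handled by the unweighted estimate.
- The part where $v\approx2^i$, with $i\le l$, vanishes near each Whitney cube of $\{v>2^i\}$. On such a cube its image under the commutator is bounded by constants times oscillations of the symbols. Meanwhile $w$ has average $O(2^i)$ on the cube, with $r$ logarithms to spare. Those logarithms pay for the oscillations and for the sum over $i$.

Section 5 adds an example showing that $1/\varepsilon$ is optimal and that Theorem A fails for $\varepsilon=0$. This answers a question in the introduction of [PR]. I have not found the example in the literature.

Cutting along level sets of $Mw$ is an old device for square functions; see Chanillo and Wheeden [CW]. The expansions in Lemma 2 are standard, as in [P1, PT]. Lemma 3 is the known unweighted estimate, and we include a short proof by the familiar method of dualizing off an exceptional set.

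### Quoted results

Besides basic measure theory, the proofs of Theorems A and B use two classical unweighted facts.

**(HL)** The Hardy–Littlewood operator $M$ is of weak type $(1,1)$, and $\|Mf\|_q\le Cq'\|f\|_q$ for $q>1$.

**(CRW)** For $q=2,3$, a Calderón–Zygmund operator and its iterated commutators with BMO functions are bounded on $L^q(\mathbb R^n)$, with norm at most a constant times the product of the BMO norms. This is the Coifman–Rochberg–Weiss theorem [CRW]; see [PT] or [BMMST] for distinct symbols.

## 2. Three unweighted lemmas

By homogeneity, assume that each $b_j$ has norm $1$. The function $\Phi_r$ is convex and satisfies $\Phi_r(st)\le\Phi_r(s)\Phi_r(t)$. By definition,
$$\{\mathcal M_rf>t\}=\{M(\Phi_r(|f|/t))>1\}.\tag{1}$$

For $0\le r\le k$ we have $\Phi_r(t)\le C(1+t^{3/2})$, so $\mathcal M_rf\le CM(|f|^{3/2})^{2/3}$. This, (1) and (HL) give
$$|\{\mathcal M_rf>t\}|\le C\int\Phi_r(|f|/t),\qquad\|\mathcal M_rf\|_q\le C\|f\|_q\quad(q\ge2).\tag{2}$$
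For the same $r$ and any $p>1$, the substitution $t=e^{-y/(p-1)}$ gives
$$p\int_0^1t^{p-1}\Phi_r(1/t)\,dt=p'\int_0^\infty e^{-y}\Big(1+\frac y{p-1}\Big)^rdy\le C(p')^{1+r}.\tag{3}$$

For a cube $Q$, let $Q^*=5nQ$ be the concentric dilate, and put
$$\beta_Q=1+\max_j|b_j-\langle b_j\rangle_Q|^{s_j},\qquad E_Q=\{z\in Q:e^{\beta_Q(z)}\le4ek\}.$$
Then $\langle e^{\beta_Q}\rangle_Q\le2ek$. Hence $|E_Q|\ge|Q|/2$ and $\|b_j\|_{BMO}\le C$. Infima over $E_Q$ are essential infima.

**Lemma 1.** For $a,c\ge0$ and any measurable $u\ge0$,
$$\langle\beta_Q^a\,\Phi_c(u)\rangle_Q\le(2+a+2c)^a\big(2ek+\langle\Phi_{a+c}(u)\rangle_Q\big).$$

*Proof.* Assume $a>0$, since the case $a=0$ is trivial. From $t\le e^{t/2}$ we get $\beta_Q^a\le a^ae^{\beta_Q/2}$. So where $\Phi_c(u)\le e^{\beta_Q/2}$, the integrand is at most $a^ae^{\beta_Q}$.

Elsewhere $u>1$ and $\beta_Q<2\log\Phi_c(u)\le(2+2c)\log u$. There the integrand is at most $(2+2c)^a\Phi_{a+c}(u)$. ∎

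For $\sigma\subset\{1,\dots,k\}$, let $b_\sigma=\prod_{j\in\sigma}b_j$ and $\rho_\sigma=\sum_{j\in\sigma}1/s_j$. Let $T_\sigma$ be the commutator of $T$ with the symbols $b_j$, $j\in\sigma$, so that $T_\emptyset=T$. Expanding $\prod(b_j(x)-b_j(y))$ and $\prod\big(b_j(x)-(b_j(x)-b_j(y))\big)$ gives
$$T_\sigma f=\sum_{\tau\subset\sigma}(-1)^{|\tau|}b_{\sigma\setminus\tau}\,T(b_\tau f),\qquad T(b_\sigma f)=\sum_{\tau\subset\sigma}(-1)^{|\tau|}b_{\sigma\setminus\tau}\,T_\tau f.\tag{4}$$
Define the sublinear operator
$$G_\sigma f=\mathcal M_{\rho_\sigma}f+\sum_{\tau\subset\sigma}|T_\tau f|.$$
It is bounded on $L^2$ and $L^3$, by (2) and (CRW).

**Lemma 2.** If $f=0$ on $Q^*$, then a.e. on $Q$,
$$|T_\sigma f|\le C\sum_{\tau\subset\sigma}\beta_Q^{\rho_\sigma-\rho_\tau}\inf_{E_Q}G_\tau f.$$

*Proof.* Adding constants to the symbols changes neither side, so assume $\langle b_j\rangle_Q=0$. Then $|b_{\sigma\setminus\tau}|\le\beta_Q^{\rho_\sigma-\rho_\tau}$. By the first identity in (4), it suffices to show that $|T(b_\tau f)(x)|\le CG_\tau f(z)$ for a.e. $x\in Q$ and $z\in E_Q$.

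Since $|b_j(z)|\le C$, the second identity in (4) gives $|T(b_\tau f)(z)|\le CG_\tau f(z)$.

To pass from $z$ to $x$, note that telescoping gives $|\langle b_j\rangle_{2^mQ}|\le Cm$ for $m\ge1$. Hence $|b_\tau|\le Cm^k\beta_{2^mQ}^{\rho_\tau}$. The smoothness of $K$ now yields
$$|T(b_\tau f)(x)-T(b_\tau f)(z)|\le C\sum_{m\ge1}2^{-m\gamma}m^k\big\langle\beta_{2^mQ}^{\rho_\tau}|f|\big\rangle_{2^mQ}\le C\mathcal M_{\rho_\tau}f(z).$$
The last step is Lemma 1 with $a=\rho_\tau$, $c=0$ and $u=|f|/\mathcal M_{\rho_\tau}f(z)$. ∎

Let $T^t$ be the transpose of $T$, which is again a Calderón–Zygmund operator. Let $T^t_\sigma$ and $G^t_\sigma$ be the operators built from it. By (4), $\int h\,T_\sigma f=(-1)^{|\sigma|}\int f\,T_\sigma^th$ for bounded, compactly supported $f$ and $h$.

**Lemma 3.** For $t>0$, we have $\ |\{G_\sigma f>t\}|\le C\int\Phi_{\rho_\sigma}(|f|/t)$.

*Proof.* By (2) and homogeneity, it suffices to show for every $\sigma$ that $|\{|T_\sigma f|>1\}|\le CA$, where $A=\int\Phi_{\rho_\sigma}(|f|)$.

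Consider the maximal dyadic cubes $Q$ with $\langle\Phi_{\rho_\sigma}(|f|)\rangle_Q>1$, and let $U$ be their union. These averages are at most $2^n$. Also $|U|\le A$, $|\bigcup Q^*|\le CA$, and $|f|\le1$ a.e. off $U$.

Let $F$ be a bounded measurable subset of $\{|T_\sigma f|>1\}\setminus\bigcup Q^*$. Put $h=1_F\,\overline{\operatorname{sgn}T_\sigma f}$ and $H=G^t_\sigma h$, so that $\|H\|_2\le C|F|^{1/2}$. The function $h$ vanishes on each $Q^*$, and $G^t_\tau h\le H$ for $\tau\subset\sigma$. So Lemmas 2 and 1 give
$$\int_Q|f|\,|T^t_\sigma h|\le C\inf_{E_Q}H\int_Q\beta_Q^{\rho_\sigma}|f|\le C|Q|\inf_{E_Q}H\le C\int_QH.$$
By the Cauchy–Schwarz inequality,
$$|F|\le\Big|\int f\,T^t_\sigma h\Big|\le C\int\big(1_U+|f|1_{U^c}\big)H\le CA^{1/2}|F|^{1/2}.$$
Thus $|F|\le CA$ for every such $F$. ∎

## 3. Passing to an arbitrary weight

Assume that $w$ is not a.e. zero. Fix $r\ge0$ and let $v=\mathcal M_rw$. Since $v\ge Mw$, we have $v\ge w$ a.e., and $v$ has a positive lower bound on $\operatorname{supp}f$. For $i\in\mathbb Z$ put
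$$\Omega_i=\{v>2^i\},\qquad f_i=f1_{\{2^{i-1}<v\le2^i\}},\qquad g_i=f1_{\Omega_i},$$
$$W_i=\{2^i<w\le2^{i+1}\},\qquad L_i=1+\log^+(2^{-i}w).$$
For each $l$ we have $f=g_l+\sum_{i\le l}f_i$, and this sum is finite. For any $\Psi\ge0$ with $\Psi(0)=0$, summing a geometric series gives
$$\sum_i2^i\big(\Psi(|f_i|)+\Psi(|g_i|)\big)\le4\,\Psi(|f|)\,v.\tag{5}$$

**Whitney cubes.** The set $\Omega_i$ is open, by (1). If $\Omega_i\ne\mathbb R^n$, let $\mathcal Q_i$ be the family of maximal dyadic cubes $Q$ with $Q^*\subset\Omega_i$. These cubes partition $\Omega_i$. If $\Omega_i=\mathbb R^n$, then $f_i=0$, and we take $\mathcal Q_i$ empty.

Let $Q\in\mathcal Q_i$. Then $f_i=0$ on $Q^*$. If $P$ is the parent of $Q$, then $P^*$ contains a point where $v\le2^i$. By (1), $\langle\Phi_r(2^{-i}w)\rangle_{P^*}\le1$, and so $\langle\Phi_r(2^{-i}w)\rangle_Q\le(10n)^n$. Lemma 1 with $u=2^{-i}w$ therefore gives
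$$\int_Q\beta_Q^a\,L_i^c\,w\le C(2+a+2c)^a\,2^i|Q|\qquad\text{if }a,c\ge0\text{ and }a+c\le r.\tag{6}$$

**The decomposition.** Define
$$R=\sum_l1_{W_l}|T_{\vec b}\,g_l|,\qquad h_{i,\sigma}=\sum_{Q\in\mathcal Q_i}1_Q\,\beta_Q^{\rho-\rho_\sigma}\inf_{E_Q}G_\sigma f_i,\qquad S_\sigma=\sum_l1_{W_l}\sum_{i\le l}h_{i,\sigma}.$$
Almost every point of $W_l$ lies in $\Omega_i$ for all $i\le l$. On $W_l$, write $f=g_l+\sum_{i\le l}f_i$ and apply Lemma 2 to each $f_i$. With $C_0$ the constant of that lemma, we obtain
$$|T_{\vec b}f|\le R+C_0\sum_\sigma S_\sigma\qquad\text{a.e. on }\{w>0\}.\tag{7}$$

The term $R$ needs only unweighted bounds, because $w\le2^{l+1}$ on $W_l$. The following inequality removes the weight from the other terms.

**Proposition 4.** Let $p>1$ and $0<\delta<1$ satisfy $(\rho-\rho_\sigma)p+p-1+\delta\le r$. Then, for $0<\Lambda\le\infty$,
$$\int\min(S_\sigma,\Lambda)^p\,w\,dx\le\big(Cp^{\rho-\rho_\sigma}\big)^p\Big(\frac p\delta\Big)^{p-1}\sum_i2^i\int\min(G_\sigma f_i,\Lambda)^p\,dx.$$

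*Proof.* Let $a=(\rho-\rho_\sigma)p$ and $c=p-1+\delta$. On $W_l$ we have $L_i\ge(1+l-i)/2$ for $i\le l$. Moreover
$$\sum_{m\ge1}m^{-c/(p-1)}\le1+\frac{p-1}\delta\le\frac p\delta.$$
Hölder's inequality therefore gives, on $W_l$,
$$\begin{aligned}\min(S_\sigma,\Lambda)^p&\le\Big(\sum_{i\le l}L_i^{-c/(p-1)}\Big)^{p-1}\sum_{i\le l}L_i^c\min(h_{i,\sigma},\Lambda)^p\\&\le2^p\Big(\frac p\delta\Big)^{p-1}\sum_{i\in\mathbb Z}L_i^c\min(h_{i,\sigma},\Lambda)^p.\end{aligned}$$
The last expression does not involve $l$. We integrate it against $w$.

For $Q\in\mathcal Q_i$, use $\beta_Q\ge1$, then (6) and $|Q|\le2|E_Q|$:
$$\begin{aligned}\int_QL_i^c\min(h_{i,\sigma},\Lambda)^p\,w&\le\inf_{E_Q}\min(G_\sigma f_i,\Lambda)^p\int_Q\beta_Q^aL_i^c\,w\\&\le C(2+a+2c)^a\,2^i\int_Q\min(G_\sigma f_i,\Lambda)^p\,dx.\end{aligned}$$
Since $2+a+2c\le(k+4)p$, we have $(2+a+2c)^a\le(Cp^{\rho-\rho_\sigma})^p$. Sum over $Q$ and $i$. ∎

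## 4. Proofs of the theorems

### Proof of Theorem A

Take $r=\rho+\varepsilon$. By homogeneity and the submultiplicativity of $\Phi_\rho$, it suffices to bound $w(\{|T_{\vec b}f|>1+2^kC_0\})$ by $C\varepsilon^{-1}\int\Phi_\rho(|f|)v$. By (7), we need only consider the sets $\{R>1\}$ and $\{S_\sigma>1\}$.

Lemma 3 and (5) give
$$w(\{R>1\})\le\sum_l2^{l+1}|\{|T_{\vec b}\,g_l|>1\}|\le C\sum_l2^l\int\Phi_\rho(|g_l|)\le C\int\Phi_\rho(|f|)\,v.$$

For $S_\sigma$, apply Proposition 4 with
$$\Lambda=1,\qquad p-1=\delta=\frac{\varepsilon+\rho_\sigma}{2+\rho}\in(0,1).$$
This is allowed because $(\rho-\rho_\sigma)(1+\delta)+2\delta\le\rho-\rho_\sigma+(2+\rho)\delta=r$. Here $p<2$ and $(p/\delta)^{p-1}=(1+1/\delta)^\delta\le e$. Using Lemma 3, submultiplicativity, (3) and (5), we get
$$w(\{S_\sigma>1\})\le C\sum_i2^i\,p\int_0^1t^{p-1}|\{G_\sigma f_i>t\}|\,dt\le C(p')^{1+\rho_\sigma}\int\Phi_{\rho_\sigma}(|f|)\,v.$$
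Finally, $\Phi_{\rho_\sigma}\le\Phi_\rho$ and
$$(p')^{1+\rho_\sigma}\le C(\varepsilon+\rho_\sigma)^{-1-\rho_\sigma}\le C\varepsilon^{-1}\rho_\sigma^{-\rho_\sigma}\le C\varepsilon^{-1},$$
since $x^{-x}\le2$ for $x\ge0$, with $0^0=1$. ∎

### Proof of Theorem B

We first record the unweighted bound
$$\|G_\sigma f\|_p\le C(pp')^{1+\rho_\sigma}\|f\|_p\qquad(1<p<\infty).\tag{8}$$
For $p\le2$, this is Marcinkiewicz's argument. Split $f$ at height $t$, and use Lemma 3 and the $L^3$ bound:
$$|\{G_\sigma f>2t\}|\le C\int_{\{|f|>t\}}\Phi_{\rho_\sigma}(|f|/t)+C\int_{\{|f|\le t\}}(|f|/t)^3.$$
Multiply by $pt^{p-1}$ and integrate in $t$. By (3), $\|G_\sigma f\|_p^p\le C(p')^{1+\rho_\sigma}\|f\|_p^p$, which implies (8). For $p>2$, use (2) for the maximal term, and duality with $T^t_\tau$ for each $T_\tau$.

Now take $r=(1+\rho)p-1+\delta$. By (8) and (5),
$$\|R\|_{L^p(w)}\le\Big(\sum_l2^{l+1}\|T_{\vec b}\,g_l\|_p^p\Big)^{1/p}\le C(pp')^{1+\rho}\|f\|_{L^p(v)}.$$
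Proposition 4 with $\Lambda=\infty$, followed by (8) and (5), gives
$$\|S_\sigma\|_{L^p(w)}\le Cp^{\rho-\rho_\sigma}(pp')^{1+\rho_\sigma}\Big(\frac p\delta\Big)^{1/p'}\|f\|_{L^p(v)}\le C(pp')^{1+\rho}\Big(\frac p\delta\Big)^{1/p'}\|f\|_{L^p(v)}.$$
The theorem follows from (7), because
$$1\le\Big(\frac p\delta\Big)^{1/p'}=(p')^{1/p'}\Big(\frac{p-1}\delta\Big)^{1/p'}\le2\Big(\frac{p-1}\delta\Big)^{1/p'}.\qquad∎$$

## 5. The constant $1/\varepsilon$ is optimal

In this section constants may also depend on the $s_j$.

**Proposition 5.** Let $T$ be the Hilbert transform, with kernel $1/(x-y)$, and let $f=1_{[0,1]}$. For any $s_1,\dots,s_k\ge1$ there are symbols $b_j\in\mathrm{Osc}_{\exp L^{s_j}}$ with the following property. For each $0\le\varepsilon<1$, some weight $w$ satisfies
$$\mathcal M_{\rho+\varepsilon}w\le C\ \text{ on }[0,1],\qquad w(\{|T_{\vec b}f|>\tfrac12\})\ge c/\varepsilon.$$
Here $C,c>0$ do not depend on $\varepsilon$, and $c/0=\infty$.

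*Proof.* Let
$$g(x)=\sum_{m\ge1}\log^+\frac1{|x-4^m|}.$$
(A lacunary sum of localized logarithms also appears in [MRS], for a different lower bound.) On an interval of length at most $1$, $g$ agrees with one translate of the BMO function $\log^+(1/|x|)$. On longer intervals its averages are bounded. So $g\in BMO$.

Put $b_j=g^{1/s_j}$. We have $|b_j-\langle g\rangle_Q^{1/s_j}|^{s_j}\le|g-\langle g\rangle_Q|$. By the John–Nirenberg theorem, the right side is uniformly exponentially integrable on cubes. Hence $b_j\in\mathrm{Osc}_{\exp L^{s_j}}$. The symbols vanish on $[0,1]$, so for $x>1$,
$$T_{\vec b}f(x)=g(x)^\rho\int_0^1\frac{dy}{x-y}\ge\frac{g(x)^\rho}x.$$

Set
$$N_m=4^{m/\rho},\qquad F_m=(4^m,\,4^m+e^{-N_m}),\qquad w=\sum_{m\ge1}N_m^{-\varepsilon}e^{N_m}1_{F_m}.$$
On $F_m$ we have $g>N_m$, so $T_{\vec b}f>1/2$ there. Therefore
$$w(\{|T_{\vec b}f|>\tfrac12\})\ge\sum_{m\ge1}4^{-m\varepsilon/\rho}\ge c/\varepsilon.$$

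On the other hand,
$$\int_{F_m}\Phi_{\rho+\varepsilon}(w)\le N_m^{-\varepsilon}(2N_m)^{\rho+\varepsilon}\le C4^m.$$
An interval that meets both $[0,1]$ and $F_m$ has length at least $4^m/2$. Summing a geometric series gives $\langle\Phi_{\rho+\varepsilon}(w)\rangle_I\le C$ for every interval $I$ meeting $[0,1]$. By convexity, $\mathcal M_{\rho+\varepsilon}w\le C$ on $[0,1]$. ∎

Pérez and Rivera-Ríos asked whether the $L\log L$ estimate for $[b,T]$ holds for every weight with $M^2w$ on the right. Recall that $M^2w$ is pointwise comparable to $M_{L\log L}w$ (see [P1]). The case $k=s_1=1$, $\varepsilon=0$ of Proposition 5 shows that the answer is no, even if the constant may depend on $w$.
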